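\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}

\newcommand{\M}{\mathfrak M^0_g}
\newcommand{\Cu}{\mathfrak C}
\newcommand{\J}{\mathfrak J^d}
\newcommand{\Hi}{\mathfrak H}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Lw}{\mathcal L_\omega}
\newcommand{\Ld}{\mathcal L_d}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\R}{\mathcal R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\large\bf The Picard group of the Hilbert scheme of curves\\
via a hyperplane section}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract:} {\em Kouvidakis found an integral basis of the Picard group
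of the Hilbert scheme of smooth non-degenerate curves of genus $g\ge4$ and
degree $d\ge 2g+1$ in $\PP^r$, for $3<r<d-g$. We give a short proof of his
theorem, including the formulas for the generators. A fixed hyperplane
reduces the problem to the universal symmetric product, whose Picard group
is the lattice of invariants of a permutation representation with three
orbits. No knowledge of the Picard group of the universal Jacobian is
needed.}

\begin{center}
{\bf Notation and conventions}
\end{center}
\noindent
We work over $\mathbb C$, with $g\ge4$, $d\ge 2g+1$ and $3<r<d-g$. Line
bundles are written additively and are identified with their divisor classes.

\smallskip\noindent
$\pi:\Cu\to\M$ : Universal family of smooth genus $g$ curves with trivial
automorphism group.\\
$\lambda$ : The class $\det\pi_*\omega_\pi$, and each of its pull-backs.\\
$Y$ : The $d$-fold fiber product of $\Cu$ over $\M$, with diagonals
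$\Delta_{ij}=\Delta_{ji}$.\\
$K_i$ : Pull-back of $\omega_\pi$ to $Y$ from the $i$-th factor.\\
$c:Y\to S=Y/\mathfrak S_d$ : Quotient map to the universal symmetric
product.\\
$p:\Cu_S\to S$ : Curve over $S$; it contains the universal effective divisor
$\D$ of degree $d$.\\
$u:S\to\J$ : Abel--Jacobi map to the universal Jacobian of degree $d$.\\
$\Hi=\Hi_{d,g,r}$ : Hilbert scheme of non-degenerate curves $X\subset\PP^r$
of degree $d$ with $[X]\in\M$.\\
$q:\Cu_\Hi\to\Hi$ : Its universal curve; $\F$ is the pull-back of
$\Oh_{\PP^r}(1)$ to $\Cu_\Hi$.

\section{Introduction}

Kouvidakis \cite{K} proved that $\Pic\Hi$ is free on three explicit line
bundles, and wrote them in terms of the classes
\[
A=q_*(\F^2),\qquad B=q_*(\F\,\omega_q),\qquad C=q_*(\omega_q^2).
\]
Our aim is to prove this result, Theorem \ref{main} below, more simply. As in
\cite{K}, curves with automorphisms are left out. Remark \ref{auto} shows
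that this does not change the Picard group.

The proof in \cite{K} places $\Hi$ in a projective fibration over $\J$. It
needs the Picard group of $\J$, from \cite{K1}; the least positive fiber
degree of a line bundle on that fibration, found by the method of \cite{K2};
and the push-forwards of intersections with a Poincar\'e-type bundle. Today
one can also view $\Hi$ as an open set in a vector bundle over the universal
Picard stack. The work then lies in computing the Picard group of that stack.
Melo and Viviani \cite{MV} do this using \cite{K1}, \cite{K2} and the Brauer
class of a gerbe. Fringuelli and Viviani \cite{FV} use the weak Franchetta
conjecture and the Picard groups of the fibers. Ebert and Randal-Williams
\cite{ERW} treat the holomorphic analogue, for $g\ge6$, by stable homotopy
theory.

We instead send a curve $X\subset\PP^r$ to the divisor cut on it by the
coordinate hyperplane $z_0=0$. No curve of $\Hi$ lies in this hyperplane, so
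we obtain a morphism $h:\Hi\to S$ and cartesian squares
\begin{equation}\label{diag}
\begin{CD}
\Cu_\Hi @>{\tilde h}>> \Cu_S @>{\tilde u}>> \Cu_{\J} @>>> \Cu\\
@V{q}VV @V{p}VV @VVV @VV{\pi}V\\
\Hi @>{h}>> S @>{u}>> \J @>>> \M
\end{CD}
\end{equation}
with $\tilde h^*\D=\F$. The composites $\phi=uh$ and
$\alpha=\tilde u\tilde h$ are the maps so named in \cite{K}. The proof has
two steps. First, $\Pic S$ is the group of $\mathfrak S_d$-invariants of
$\Pic Y$, and these can be read off from a basis (Lemma \ref{sym}). Second,
away from codimension two, $h$ is a vector bundle (Lemma \ref{bundle}). The
variety $\J$ appears only because two of the generators in the statement are
defined by means of it. One $2\times2$ determinant compares them with our
basis.

The idea of studying line bundles on $\J$ through symmetric and ordered
products is due to Kouvidakis \cite{K1}. The group $\Pic S$ is known: Melo
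and Viviani \cite[Corollary 7.6]{MV} deduce it from their theorem on the
Picard stack, and they record their referee's observation that it could also
be obtained from earlier computations of Kouvidakis. Here it is computed
directly. A comparable passage to invariants, under a Weyl group, is made in
\cite{FV}. Fibering a space of maps over the space of their polar divisors is
familiar for Hurwitz spaces, see \cite{ELSV}. What we add is the use of this
fibration for $\Hi$, which removes the need for all the results on $\J$
mentioned above.

\section{Calculations on the symmetric product}

Two results on moduli of curves will be used.
\begin{enumerate}
\item (Harer \cite{Ha}, Arbarello--Cornalba \cite{AC}.) For $g\ge3$, the
Picard group of the stack $\mathcal M_{g,d}$ of smooth curves with $d$
distinct ordered points is freely generated by $\lambda$ and the $d$
cotangent line classes at the points.
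\item (Mumford \cite[Theorem 5.10]{Mu}.) $\pi_*(\omega_\pi^2)=12\lambda$.
\end{enumerate}
The first is our only deep input, and it also underlies the algebraic proofs
cited in the Introduction. The second is needed only to express $\lambda$ in
terms of $C$.

We also use the following standard facts. The Picard group of a smooth
variety or Deligne--Mumford stack is unchanged by removing a closed set of
codimension $\ge2$, or by passing to the total space of a vector bundle.
Proper push-forward commutes with flat base change. Curves with automorphisms
have codimension $g-2\ge2$ in moduli. The varieties $Y$ and $S$ are smooth,
and $c$ is finite and flat.

The sheaf $p_*\Oh_\D$ is locally free of rank $d$. Define two classes in
$\Pic S$ by
\[
\Lw=p_*(\D\,\omega_p),\qquad \delta=-\det p_*\Oh_\D .
\]
The next lemma is a standard calculation; its last formula is the one made in
\cite[Lemma 2.2]{K}.

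\begin{lem}\label{pull}
In $\Pic Y$,
\[
c^*\Lw=\sum_iK_i,\qquad c^*\delta=\sum_{i<j}\Delta_{ij},\qquad
c^*p_*(\D^2)=2\sum_{i<j}\Delta_{ij}-\sum_iK_i .
\]
\end{lem}

\begin{proof}
After base change to $Y$, the divisor $\D$ becomes the sum $E_1+\dots+E_d$ of
the tautological sections. On $E_j\cong Y$, the relative canonical class
restricts to $K_j$, the class $E_j$ to $-K_j$, and $E_i$ to $\Delta_{ij}$ for
$i\ne j$. Summing gives the first and third formulas. For the second, take
determinants of the direct images of the exact sequences
\[
0\to\Oh_{E_j}(-E_1-\dots-E_{j-1})\to\Oh_{E_1+\dots+E_j}
\to\Oh_{E_1+\dots+E_{j-1}}\to0 .
\]
The $j$-th kernel contributes $-\sum_{i<j}\Delta_{ij}$.
\end{proof}

\begin{lem}\label{sym}
The map $c^*:\Pic S\to\Pic Y$ is injective, and $\lambda,\Lw,\delta$ form a
$\mathbb Z$-basis of $\Pic S$.
\end{lem}

\begin{proof}
Let $N$ be a line bundle on $S$ such that $c^*N$ has a nowhere vanishing
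section $t$. For $\sigma\in\mathfrak S_d$, the ratio $\sigma^*t/t$ is a
regular function on $Y$. It is constant on each fiber $X^d$ of $Y\to\M$, and
it equals $1$ at the fixed points $(x,\dots,x)$. So $t$ is invariant, and
descends to a trivialization of $N$. This proves injectivity.

Next, the classes $\lambda$, $K_i$, $\Delta_{ij}$ form a basis of $\Pic Y$.
Indeed, the complement of the diagonals in $Y$ is $\mathcal M_{g,d}$ minus a
locus of codimension $\ge 2$, so by result 1 its Picard group is free on
$\lambda$ and the $K_i$. The diagonals are irreducible. Hence the listed
classes generate $\Pic Y$, and any relation has the form
$\sum_{i<j}a_{ij}\Delta_{ij}=0$. Put $a_{ji}=a_{ij}$, fix a curve $X$, and let
only the $i$-th point vary. We get $\sum_{j\ne i}a_{ij}x_j\sim0$ on $X$ for
every choice of the points $x_j$. Changing one of them gives
$a_{ij}(x-x')\sim0$ for all $x,x'\in X$. But $X$ embeds in its Jacobian, where
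a non-zero integer kills only finitely many points. So $a_{ij}=0$.

The group $\mathfrak S_d$ permutes this basis with three orbits. Its
invariants are therefore free on $\lambda$, $\sum K_i$ and $\sum\Delta_{ij}$.
The image of $c^*$ consists of invariants, and by Lemma \ref{pull} these
three classes are the images of $\lambda$, $\Lw$ and $\delta$.
\end{proof}

The two lemmas give
\begin{equation}\label{square}
p_*(\D^2)=2\delta-\Lw .
\end{equation}
They also show that $\Lw$ and $\delta$ are the bundles denoted $\Lw$ and
$\frac\Delta2$ in \cite{K}, since those too pull back to $\sum K_i$ and
$\sum\Delta_{ij}$.

\medskip\noindent
{\bf The bundles $\Ld$ and $\Pd$.} We recall the definitions from
\cite[Section 2]{K} and check that they make sense. Put
$s=\gcd(2g-2,\,d+g-1)$, and fix any integers $n,m$ with
\begin{equation}\label{bezout}
n(d+g-1)-m(2g-2)=s .
\end{equation}
The bundles $\Ld$ on $\J$ and $\Pd$ on $\Cu_{\J}$ are defined by
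\begin{equation}\label{defs}
u^*\Ld=\frac{d+g-1}{s}\,\Lw-\frac{2g-2}{s}\,\delta,\qquad
\tilde u^*\Pd=s\D+p^*(m\Lw-n\delta).
\end{equation}
The maps $u$ and $\tilde u$ are smooth and proper, and their fibers are the
projective spaces $|L|$. So $\Ld$ and $\Pd$ exist and are unique, provided
the right-hand sides have degree zero on a line $\ell\subset|L|$. On
$\ell\times X$ the class of $\D$ is $\Oh(1)\boxtimes L$. Thus $\D$ has degree
$1$ on $\ell\times\{x\}$, while $\Lw$ and $p_*(\D^2)$ have degrees $2g-2$ and
$2d$ on $\ell$. By \eqref{square}, $\delta$ has degree $d+g-1$. With
\eqref{bezout}, both right-hand sides have degree zero.

\section{The Hilbert scheme over the symmetric product}

Since $d>2g-2$, the sheaf $V=p_*\Oh(\D)$ is locally free of rank $d-g+1$ and
commutes with base change. We write $1$ for the canonical section of
$\Oh(\D)$. Let $T\to S$ be the total space of $V^{\oplus r}$.

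\begin{lem}\label{bundle}
As a scheme over $S$, $\Hi$ is an open subset of $T$ whose complement has
codimension at least two. In particular $\Hi$ is smooth, $h$ is flat, and
$h^*:\Pic S\to\Pic\Hi$ is an isomorphism.
\end{lem}

\begin{proof}
A point of $T$ consists of a curve $X$, an effective divisor $D$ of degree
$d$, and elements $f_1,\dots,f_r$ of $W=H^0(X,\Oh(D))$. Let $U\subset T$ be
the open set where
\begin{enumerate}
\item[(a)] the sections $1,f_1,\dots,f_r$ are linearly independent, and
\item[(b)] they span the two-dimensional space $W_Z=H^0(Z,\Oh(D)|_Z)$, for
every effective divisor $Z$ of degree two on $X$.
\end{enumerate}
These conditions say that the sections have no common zero and that
$(1:f_1:\dots:f_r)$ is a non-degenerate embedding. So we have a morphism
$U\to\Hi$ over $S$. Conversely, on $\Cu_\Hi$ there is a unique isomorphism
$\F\cong\tilde h^*\Oh(\D)$ taking $z_0$ to $1$. The images of $z_1,\dots,z_r$
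under it define the inverse morphism $\Hi\to U$.

It remains to bound the complement of $U$ in each fiber $W^r$ of $T\to S$.
Condition (a) fails when the $f_i$ are dependent in $W/\langle1\rangle$, that
is, when a $(d-g)\times r$ matrix has rank less than $r$. This locus has
codimension $d-g-r+1\ge2$.

For (b), note that $W\to W_Z$ is onto, because $\deg(D-Z)>2g-2$. If
$Z\not\le D$, then $1$ spans a line in $W_Z$, and (b) fails at $Z$ exactly
when every $f_i$ maps into that line. These are $r$ independent linear
conditions. As $Z$ moves in a surface, the union of these loci has
codimension at least $r-2\ge2$. For each of the finitely many $Z\le D$,
failure means that a $2\times r$ matrix has rank at most one, and this has
codimension $r-1\ge2$.
\end{proof}

\section{The generators and their classes}

Following \cite{K}, define the line bundle $\R$ on $\Hi$ by
\[
q^*\R=s\F-\alpha^*\Pd .
\]
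By \eqref{defs} and $\tilde h^*\D=\F$, the right-hand side equals
$q^*h^*(n\delta-m\Lw)$. So $\R$ exists, and it is unique because
$q_*\Oh_{\Cu_\Hi}=\Oh_\Hi$. Thus
\begin{equation}\label{gens}
\phi^*\Ld=\frac{d+g-1}{s}\,h^*\Lw-\frac{2g-2}{s}\,h^*\delta,\qquad
\R=-m\,h^*\Lw+n\,h^*\delta .
\end{equation}

\begin{theor}[Kouvidakis]\label{main}
Let $g\ge4$, $d\ge2g+1$ and $3<r<d-g$. Then $\Pic\Hi_{d,g,r}$ is the free
abelian group with basis $\lambda$, $\phi^*\Ld$, $\R$. Inside
$\Pic\Hi_{d,g,r}\otimes\mathbb Q$, and with $s,n$ as in \eqref{bezout},
\[
\R=\frac n2\,A-\frac{nd-s}{2(g-1)}\,B,\qquad
\phi^*\Ld=-\frac{g-1}{s}\,A+\frac ds\,B,\qquad
\lambda=\frac1{12}\,C .
\]
\end{theor}

\begin{proof}
By Lemmas \ref{sym} and \ref{bundle}, the classes $\lambda$, $h^*\Lw$,
$h^*\delta$ form a basis of $\Pic\Hi$. The integer matrix in \eqref{gens} has
determinant $1$, by \eqref{bezout}. So $\lambda$, $\phi^*\Ld$, $\R$ also form
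a basis.

Flat base change in \eqref{diag}, together with \eqref{square} and Mumford's
formula, gives
\[
A=2h^*\delta-h^*\Lw,\qquad B=h^*\Lw,\qquad C=12\lambda .
\]
Substitute $h^*\Lw=B$ and $h^*\delta=\frac12(A+B)$ in \eqref{gens}. This
yields the formula for $\phi^*\Ld$, and $\R=\frac n2A-\frac{2m-n}2B$. Finally,
\eqref{bezout} says that $(2m-n)(g-1)=nd-s$.
\end{proof}

\begin{rem}\label{auto}
Let $\Hi'\supset\Hi$ be the Hilbert scheme in which the smooth curves may
have automorphisms, and put $e=d+r(d-g+1)$. The normal bundle $N$ of such a
curve is a quotient of $\Oh(1)^{\oplus(r+1)}$, so $H^1(N)=0$. Hence $\Hi'$ is
smooth of pure dimension $\chi(N)=3g-3+e$. The embeddings of a fixed curve are
given by data $(D,f_1,\dots,f_r)$, which depend on $e$ parameters. So
$\Hi'\setminus\Hi$ has codimension at least $g-2\ge2$, and
$\Pic\Hi'=\Pic\Hi$. The theorem therefore holds for $\Hi'$ too.
\end{rem}

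\begin{rem}
Two inputs of \cite{K} now follow from Section 2. The map $u^*$ identifies
$\Pic\J$ with the classes of degree zero on $\ell$, so $\Pic\J$ is free on
$\lambda$ and $\Ld$, as in \cite{K1}. Also, suppose that a bundle $\mathcal P$
on $\Cu_{\J}$ restricts to $L^{\otimes k}$ over each point $[L]$. Then
$k\D-\tilde u^*\mathcal P$ comes from a class on $S$ of degree $k$ on $\ell$.
Our basis has degrees $0$, $2g-2$, $d+g-1$, so $s$ divides $k$, as in
\cite{K2}.
\end{rem}

\end{document}
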